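\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pint}{P_{\rm int}}
\DeclareMathOperator\conv{conv}

\title{\bf Reconstructing Tropical Plane Curves\\ from Their Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the metric skeleton of a smooth tropical plane curve determines the interior hull of its Newton polygon, together with the part of the dual triangulation spanned by the interior lattice points. We also give a polynomial-time algorithm that decides whether a metric graph is such a skeleton, and constructs a curve if it is. Both results hold in every genus $g\ge 2$, with no assumption of connectivity or genericity.
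\end{abstract}

\section{Introduction}

A smooth tropical plane curve $C$ is dual to a regular unimodular triangulation $\Delta$ of a lattice polygon $P$. Suppose that $P$ has $g\ge2$ interior lattice points, and write $\Pint$ for their convex hull, the \emph{interior hull} of $P$. Pruning all trees from $C$ and suppressing the $2$-valent vertices leaves a trivalent graph $G$ of genus $g$, metrized by lattice length. This is the \emph{skeleton} of $C$. We regard it as an abstract metric graph. It records neither the slopes of the edges, nor the rays, nor the embedding in the plane.

Brodsky, Joswig, Morrison and Sturmfels \cite{BJMS} introduced the closure $\mathbb{M}_g^{\rm planar}$ of the set of these skeleta in the moduli space of metric graphs. They found its dimension, computed it for $g\le5$ by listing all triangulations, and described the skeleta of genus $3$ by inequalities. The space is defined as the image of a map from curves to graphs, so two basic problems are to understand the fibers of that map and to recognize the graphs in its image. We treat both for all $g$.

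\begin{theorem}\label{thm:rigid}
Let $C$ and $C'$ be smooth tropical plane curves of genus $g\ge2$, dual to triangulations $\Delta$ of $P$ and $\Delta'$ of $P'$. If their skeleta are isometric, then an affine automorphism of $\Z^2$ maps $\Pint$ onto $\Pint'$. It can be chosen to map the edges of $\Delta$ between interior lattice points onto those of $\Delta'$, preserving the lengths of the dual edges.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
There is a polynomial-time algorithm that decides whether a trivalent graph with positive rational edge lengths is the skeleton of a smooth tropical plane curve, and outputs such a curve if one exists.
\end{theorem}

Write $\mathbb{M}^\circ(Q)$ for the set of skeleta of smooth curves with interior hull $Q$. By Theorem~\ref{thm:rigid}, the dense realizable part of $\mathbb{M}_g^{\rm planar}$ is the \emph{disjoint} union of the sets $\mathbb{M}^\circ(Q)$, where $Q$ runs over the equivalence classes of interior hulls. For $3$-connected skeleta of genus $g\ge5$, the edge lengths even determine the positions of all $2g-2$ vertices in the plane (Corollary~\ref{cor:three}).

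Theorem~\ref{thm:rigid} was known when one of the two hulls is a segment, by Baker, Len, Morrison, Pflueger and Ren \cite{BLMPR} for $g=3$ and by Morrison \cite{Mo} for all $g$. Its classical counterpart is the intrinsicness question of Castryck and Cools \cite[Question 3]{CC}: does a non-degenerate algebraic curve determine $\Pint$? They prove this for several families, expect it for most polygons, and give counterexamples starting in genus $4$. The tropical statement has no exceptions. A smooth tropicalization contains the Berkovich skeleton isometrically \cite{BPR}. Hence two plane models of one curve over a non-archimedean field have equivalent interior hulls whenever both have smooth tropicalizations.

The characterization of the metric graphs in $\mathbb{M}_g^{\rm planar}$ is recorded as an open problem in \cite{Mo}. Work since \cite{BJMS} has determined the dimension contributed by each maximal polygon \cite{CDJMS2}, and has found obstructions that ignore the metric \cite{CDMY,CDJMS,JT,Te}. The only general test we are aware of runs through the triangulations, whose number is exponential in $g$. Theorem~\ref{thm:algorithm} answers the metric version of \cite[Question 8.6(3)]{BJMS}. We make no claim about graphs without lengths, or about the points that are added in taking the closure.

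The idea behind both proofs is simple. If the two triangles at an edge of $\Delta$ do not form a parallelogram, then they span an angle of at least $\pi$ at one end. The dual edge of $C$ is then long compared with most other sides of the corresponding region. This lets us recover $\Delta$ by working from the shortest edge to the longest. The main difficulties lie at the boundary, where the skeleton merges an unknown number of edges of $C$ into one, and in the fact that the graph does not come with an outer face.

Section~\ref{sec:fans} concerns a single region of $C$. Section~\ref{sec:models} isolates the local conditions that the regions satisfy together, and Section~\ref{sec:indices} carries out the induction on length. In Section~\ref{sec:outer} we show that the metric determines the outer face up to symmetry. Theorems~\ref{thm:rigid} and \ref{thm:algorithm} are proved in Sections~\ref{sec:hull} and \ref{sec:algorithm}. No computer calculations are used.

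\section{Balanced Fans}\label{sec:fans}

A \emph{fan} is a cyclic sequence of vectors $u_0,\dots,u_{n-1}\in\Z^2$, called \emph{spokes}, that winds once around the origin and satisfies $\det(u_i,u_{i+1})=1$. The \emph{index} of $u_i$ is $a_i=\det(u_{i-1},u_{i+1})$, so
\begin{equation}\label{eq:recurrence}
u_{i-1}+u_{i+1}\,=\,a_iu_i .
\end{equation}
The indices determine the fan up to ${\rm SL}_2(\Z)$, and they do not change when the fan is reflected. We have $a_i\le0$ exactly when the angle from $u_{i-1}$ to $u_{i+1}$ is at least $\pi$. For $n=3$ all indices are $-1$. The fan is \emph{balanced} with \emph{weights} $\ell_i>0$ if $\sum\ell_iu_i=0$.

A spoke of index $1$ can be \emph{contracted}: delete it and add its weight to both neighbors. The result is a balanced fan in which the indices of these neighbors have dropped by one.

The edges of $\Delta$ at an interior lattice point $v$ form a fan. It is balanced with the lengths of the dual edges as weights, because the region dual to $v$ is a closed polygon. Conversely, take positive weights on the interior edges of a unimodular triangulation that are balanced at all interior points. Then they are the edge lengths of a dual tropical curve; see \cite{MS} for this duality. For an interior edge $e=vw$, the two adjacent triangles define an index at each end, even if that end lies on $\partial P$. By (\ref{eq:recurrence}),
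\begin{equation}\label{eq:two}
a(v,e)+a(w,e)\,=\,2 .
\end{equation}

\begin{lemma}\label{lem:long}
The following hold in a balanced fan.
\begin{itemize}
\item[(a)] If $a_0=-s-t$ with integers $s,t\ge0$, then $\,\ell_0\ge s\ell_1+(\ell_2+\dots+\ell_{n-2})+t\ell_{n-1}$.
\item[(b)] If $n=4$ and $\ell_0=\ell_2$, then $a_0=a_2=0$.
\item[(c)] Let $n\ge6$, and let $I$ consist of $u_i$ and $k\le2$ of its neighbors, these neighbors having index $1$. If $a_i\le k$, then the weight of $I$ is at least the total weight of the spokes that are neither in $I$ nor next to $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be the integer linear form with $m(u_0)=-1$ and $m(u_1)=s$. Then $m(u_{n-1})=t$, so $m$ is positive on $u_2,\dots,u_{n-2}$. Applying $m$ to $\sum\ell_iu_i=0$ gives (a). In (b) we have $a_2=-a_0$, and a negative index would contradict (a). For (c), contract the $k$ neighbors and use (a).
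\end{proof}

The next lemma is a variant of Gauss's computation of the area of a pentagon from the areas of its five corner triangles.

\begin{lemma}\label{lem:pentagon}
Consider two fans with $n$ spokes, with indices $a_i$ and $a_i'$, that are balanced with the same weights. Suppose that $a_0\le0$, and that $a_i=a_i'$ for all but at most two $i\in\{2,\dots,n-2\}$. Then $a_i=a_i'$ for all $i$.
\end{lemma}

\begin{proof}
The case $n=3$ is trivial. For $n=4$, applying $\det(u_{i-1},\cdot)$ to the balancing equation gives $a_i\ell_{i+1}=\ell_{i+2}-\ell_i$.

Let $n\ge5$, and choose $2\le j<k\le n-2$ to include the exceptions. The spokes $u_0,u_1,u_j,u_k,u_{n-1}$ cut the plane into five sectors, each of angle less than $\pi$ because $a_0\le0$. On each sector, a single matrix in ${\rm SL}_2(\Z)$ maps $u_i$ to $u_i'$. Write every other spoke as a positive combination of the two that bound its sector; the coefficients are the same in both fans. The balancing equations become $\sum E_i=\sum E_i'=0$, where $E_i$ and $E_i'$, for $i\in\Z/5$, are the same positive multiples of the five chosen spokes.

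Put $e_i=\det(E_i,E_{i+1})=\det(E'_i,E'_{i+1})>0$ and $d_i=\det(E_i,E_{i+2})$. Balancing gives $d_i-d_{i+3}=e_{i+4}-e_i$. Hence $c=d_i-d_i'$ and $\sigma=d_i+d_{i+1}+e_{i+1}$ do not depend on $i$. The numbers $d_i$ and $d_{i+2}$ cannot both be nonpositive, since the corresponding angles add up to less than $2\pi$. So two consecutive $d_i$ are positive, and $\sigma>0$. Likewise $\sigma'>0$. Both fans satisfy the Pl\"ucker relation $d_0d_1+d_3e_1=e_0e_2$, and subtracting gives $c(\sigma+\sigma')=0$. Thus $c=0$. One linear map therefore sends every $E_i$ to $E_i'$, and it coincides with each of the five matrices.
\end{proof}

\section{Local Models}\label{sec:models}

Let $G$ be a connected bridgeless trivalent plane graph with edge lengths $\ell(e)$. An edge is \emph{outer} if it lies on the outer face, and \emph{inner} otherwise. No two outer edges are consecutive on a bounded face. For an inner edge $e$, let $k(e)\in\{0,1,2\}$ be the number of its endpoints on the outer face.

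Suppose that each bounded face $v$ carries a balanced fan, whose spokes are distributed in cyclic order among the edges of $v$. Each inner edge receives one spoke, each outer edge receives at least one, and the weights on each edge add up to its length. If $e$ has one spoke, we write $a(v,e)$ for its index. We use the following terms.
\begin{itemize}
\item An outer edge is \emph{straight} if it has one spoke, and \emph{bent} otherwise.
\item Its \emph{angle} runs from the spoke before it to the spoke after it. The edge is \emph{wide} if this angle is at least $\pi$, and \emph{flat} if it equals $\pi$.
\item An inner edge $e$ is \emph{parallel at $v$} if $v$ has a bent edge adjacent to $e$ whose spokes, as points of $\Z^2$, lie on a line parallel to the spoke of $e$. This cannot happen if $v$ is a bigon.
\end{itemize}

\begin{definition}
These data form a \emph{model} of $G$ if the following hold.
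\begin{itemize}
\item[(M1)] Equation (\ref{eq:two}) holds for each inner edge $e$ and its two faces $v,w$.
\item[(M2)] The first and last spokes of an outer edge have index $\le1$. Its other spokes have index $\le2$.
\item[(M3)] Some vertices of the outer face can be \emph{marked} as follows. If $e$ is parallel at $v$, then the common endpoint of $e$ and the bent edge in question is marked. Each outer edge at a marked vertex is wide, and if it is flat then both its endpoints are marked.
\end{itemize}
When $G$ is $3$-connected we also consider \emph{partial models}. Here one bounded face is \emph{free}: it carries no fan, and the conditions that refer to its fan are dropped. A model has \emph{size} $\le N$ if all its fans have at most $N$ spokes and indices in $[-N,N]$.
\end{definition}

\begin{proposition}\label{prop:model}
If a smooth tropical plane curve has a bridgeless skeleton $G$, then the fans of $\Delta$ form a model of $G$. If $vb$ and $vb'$ are consecutive spokes of a bent edge, then the line through $v$ parallel to $bb'$ has $\Pint$ on one side and $b,b'$ strictly on the other.
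\end{proposition}

\begin{proof}
We identify bounded faces with interior lattice points. The spokes of outer edges are the segments $vb$ with $b\in\partial P$. The two triangles at $vb$ span an angle $\le\pi$ at $b$. The angle is $<\pi$ if one of them is dual to a vertex of $G$, since such a triangle has no side in $\partial P$. Now (M2) follows from (\ref{eq:two}).

For consecutive spokes of a bent edge, the triangle $vbb'$ is not dual to a vertex of $G$. So no interior lattice point lies on or beyond the line $bb'$. That line has lattice distance one from $v$, which proves the second assertion.

A vertex of the outer face is dual to a triangle $vwb$ with $v,w\in\Pint$ and $b\in\partial P$. Mark it if the open half-plane bounded by the line $vw$ and containing $b$ misses $\Pint$. The first condition in (M3) was just shown. At a marked vertex, this half-plane contains no inner spoke of $v$, so it lies within the angle of the outer edge that has the spoke $vb$. That edge is therefore wide. If it is flat, the same half-plane marks its other endpoint.
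\end{proof}

The next two lemmas use only balancing and (M2). We shall also use their mirror images.

\begin{lemma}\label{lem:outer}
Let $o$ be an outer edge of $v$ with spokes $c_1,\dots,c_r$, preceded by $c_0$ and followed by $c_{r+1}$.
\begin{itemize}
\item[(a)] If $m$ is a linear form with $m(c_0)\ge0$ and $m(c_1)>0$, then $m(c_1),\dots,m(c_{r+1})$ is non-increasing up to its first nonpositive term. In particular, $\det(c_0,c_j)\le1$ and $\det(c_j,c_{r+1})\le1$ for $1\le j\le r$.
\item[(b)] For $1\le j<r$, the linear form $m_j$ with $m_j(c_j)=m_j(c_{j+1})=1$ is at most $1$ on the spokes of $o$ and at most $0$ on all other spokes. In particular, bent edges are wide.
\item[(c)] Summing over the spokes $u$ that do not belong to $o$, with weights $\ell_u$, we have
\begin{equation}\label{eq:wide}
\ell(o)\ \ge\ \sum_u\ell_u\det(c_{r+1},u),
\end{equation}
with equality exactly when all $\det(c_j,c_{r+1})$ equal $1$. If $o$ is wide and $v$ is not a bigon, then $\ell(o)$ is at least the total length of the other edges of $v$ not adjacent to $o$, and equality forces $o$ to be flat.
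\end{itemize}
\end{lemma}

\begin{proof}
Let $m(c_j)>0$. By (\ref{eq:recurrence}) and (M2), we have $m(c_{j+1})\le m(c_j)$ if $m(c_{j-1})\ge m(c_j)$, and we have $m(c_{j+1})\le m(c_j)-m(c_{j-1})$ if $j\in\{1,r\}$. The spokes on which a linear form is positive are consecutive. These facts give (a), and they give (b) when applied in both directions from $c_j,c_{j+1}$. For (c), apply $\det(c_{r+1},\cdot)$ to the balancing equation and use (a). If $o$ is wide, the coefficients in (\ref{eq:wide}) are positive integers for $u\ne c_0,c_{r+1}$, and that of $c_0$ is positive unless $o$ is flat.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $o$ be a bent edge of $v$, and let $e$ be an inner edge of $v$ that is not parallel at $v$. Then $\ell(e)\le\ell(o)$. If equality holds, then $v$ has $4-k(e)$ edges and $a(v,e)=-k(e)$.
\end{lemma}

\begin{proof}
Let $u$ be the spoke of $e$. If all the forms $m_j$ vanished on $u$, then they would coincide, $u$ would be next to the spokes of $o$, and $e$ would be parallel at $v$. So some $m=m_j$ has $m(u)\le-1$. Applying $m$ to the balancing equation gives $\ell(e)\le\ell(o)$. In case of equality, $m$ equals $-1$ on $u$, equals $1$ on the spokes of $o$, and vanishes on all others. Thus each neighbor of $u$ either belongs to $o$, or is an inner spoke next to $o$ on which $m$ vanishes. This gives the number of edges, and applying $m$ to (\ref{eq:recurrence}) gives the index.
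\end{proof}

We close this section with bridges. The argument below is adapted from \cite{CDJMS,JT}.

\begin{lemma}\label{lem:bridge}
A bridge in the skeleton of a smooth tropical plane curve is dual to a single edge $bb'$ of $\Delta$ with $b,b'\in\partial P$. The two triangles at $bb'$ form a parallelogram whose other two vertices are interior lattice points.
\end{lemma}

\begin{proof}
Suppose first that one end of the bridge lies on a bounded face $v$. Choose coordinates in which the dual triangle has vertices $v=(0,0)$, $b=(1,0)$, $b'=(0,1)$. There is an interior lattice point $(i,j)$ beyond $bb'$, and $i,j\ge1$. The point $(1,1)$ is a convex combination of $b,b',(i,j)$ that involves $(i,j)$, so it is interior too. Since $b$ lies on $\partial P$, it follows that $P$ has no other point with $x\ge1$ and $y\le0$. The same holds for $b'$ with $x\le0$ and $y\ge1$. Hence the second triangle at $bb'$ has the vertex $(1,1)$, and the other end of the bridge lies on a bounded face as well. The bridges form a forest whose leaves lie on bounded faces, so this covers all of them.
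\end{proof}

Delete the bridges of a skeleton and suppress $2$-valent vertices. We call the resulting graphs its \emph{components}. Each is a circle or a bridgeless trivalent graph. Cutting $P$ along the edges $bb'$ shows that each component is itself the skeleton of a smooth tropical plane curve, with the bridges attached along its outer cycle.

\section{Indices from Lengths}\label{sec:indices}

We return to a bridgeless plane graph $G$. Its \emph{face data} list the edges of each bounded face in cyclic order, up to reversal, with their lengths, and say which of them are outer.

\begin{proposition}\label{prop:rule}
From the face data and $N$ one can compute, in time polynomial in $N$ and the input, integers $s(v,e)$ with the following property. In every model of size $\le N$,
\[
s(v,e)\,=\,\min\{a(v,e),\,1-k(e)\}
\]
for each inner edge $e$ of $v$ that is not parallel at $v$. The same holds for partial models with a given free face, for the edges not on that face.
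\end{proposition}

Define the \emph{default index} $d(v,e)$ to be $1$ if $e$ is outer, and $2-s(w,e)$ if $e$ is inner with other face $w$. Once the proposition is known for $(w,e)$, condition (M1) gives
\begin{equation}\label{eq:default}
\max\{a(v,e),\,1+k(e)\}\,=\,d(v,e)\qquad\text{if $e$ is not parallel at $w$.}
\end{equation}

\begin{proof}
We treat the edges in order of increasing length. Let $e=e_0,e_1,\dots,e_{n-1}$ be the edges of $v$, and put $k=k(e)$. Let $L$ be the total length of the outer edges of $v$. Let $M$ be $L$ plus the total length of the inner edges among $e_2,\dots,e_{n-2}$. By Lemma~\ref{lem:long}(a), the inequality $a(v,e)\le-k$ implies $\ell(e)\ge M$. Fix a model in which $e$ is not parallel at $v$.

\smallskip
\emph{Case 1: $\ell(e)<M$.} Put $s(v,e)=1-k$.

\smallskip
\emph{Case 2: $\ell(e)=M=L$.} Put $s(v,e)=-k$. If $v$ has a bent edge, this is correct by Lemma~\ref{lem:tight}. Suppose it has none. The face has an outer edge, all of $e_2,\dots,e_{n-2}$ are outer, and no two outer edges are consecutive. So either $n=3$ and $k=1$, or $n=4$, $k=0$ and $\ell(e)=\ell(e_2)$. In both situations $a(v,e)=-k$.

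\smallskip
\emph{Case 3: $\ell(e)\ge M$ and $\ell(e)>L$.} By Lemma~\ref{lem:tight}, no edge of $v$ is bent. Thus the fan has $n$ spokes with known weights. We claim that there is a set $X$ of at most two elements, depending only on the input, such that
\begin{equation}\label{eq:known}
a(v,e_i)=d(v,e_i)\qquad\text{for all } i\in\{2,\dots,n-2\}\setminus X .
\end{equation}
For $n\le5$ take $X=\{2,\dots,n-2\}$. For $n\ge6$, put $2$ in $X$ if $e_1$ is outer, put $n-2$ in $X$ if $e_{n-1}$ is outer, and put $3$ in $X$ if $n=6$ and $e_2,e_4$ are outer. Also add the position of an edge on the free face. Then $|X|\le2$, because in a $3$-connected graph two faces share at most one edge.

For $2\le i\le n-2$, the edge $e_i$ is shorter than $e$. So its index is at least $1$ by Lemma~\ref{lem:long}(a). If $e_i$ is outer, its index is therefore $1$, and it is not wide. Let $e_i$ be inner with $i\notin X$, and let $I$ consist of $e_i$ and its outer neighbors. By the choice of $X$, this is a proper subset of $\{e_2,\dots,e_{n-2}\}$, so its total length is less than $\ell(e)$. Lemma~\ref{lem:long}(c) gives $a(v,e_i)>k(e_i)$. The outer neighbors are not wide, so by (M3) the edge $e_i$ is not parallel at its other face. Now (\ref{eq:default}) proves the claim.

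At most five indices are left open by (\ref{eq:known}). Try all their values in $[-N,N]$, looking for a balanced fan with the given weights and $a_0\le-k$. If there is one, then it has the same indices as the fan of the model, by Lemma~\ref{lem:pentagon}, and we put $s(v,e)=a_0$. If there is none, then $a(v,e)>-k$, and we put $s(v,e)=1-k$.
\end{proof}

\begin{example}
Let $G$ be the triangular prism, of genus $4$, with a quadrilateral as outer face. One edge $e$ has $k(e)=0$. It separates two quadrilaterals $v,w$, whose outer edges have lengths $L_v\le L_w$. If $\ell(e)<L_v$, then $a(v,e)=1$, and $\Pint$ is a unit square. If $\ell(e)=L_v$, then $a(v,e)=0$, and $v$ is the midpoint of an edge of $\Pint$. If $\ell(e)>L_v$, then $a(v,e)<0$, and $v$ lies in the interior of $\Pint$. These are the interior hulls of the three polygons in \cite[\S7]{BJMS}.
\end{example}

\begin{corollary}\label{cor:lists}
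For models or partial models of size $\le N$, one can compute in polynomial time
\begin{itemize}
\item[(a)] the indices of all inner edges with $k(e)=0$ that are not on the free face;
\item[(b)] for each face that is not free, a list of fans which includes, up to ${\rm SL}_2(\Z)$, its fan in every such model.
\end{itemize}
Moreover, a face has at most two bent edges, each with at most seven spokes of index $\ne2$.
\end{corollary}

\begin{proof}
An edge with $k(e)=0$ is never parallel. Its index at $v$ is $s(v,e)$ if $s(v,e)\le0$, and is $d(v,e)$ otherwise. This gives (a).

There are at most two bent edges because they are wide. Let $c_i,c_j$ be spokes of a bent edge, of index $\le1$, with only spokes of index $2$ between them. Then $c_i,\dots,c_j$ lie on a line $\{m=1\}$, and $m\le0$ on $c_{i-1}$ and $c_{j+1}$. So the angle from $c_{i-1}$ to $c_{j+1}$ is at least $\pi$. Eight spokes of index $\ne2$ would give three such angles without overlap, which is impossible.

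Call the spoke $u_i$ of an inner or straight edge \emph{special} if it is next to a bent edge, if its edge is on the free face, or if the four angles from $u_{i-2}$ to $u_{i+2}$ add up to at least $\pi$. These sums total $8\pi$, so there are at most $4+1+8$ special spokes. If $u_i$ is not special, then it and its neighbors have index $\ge1$, and the outer ones among them have index $1$. If its edge $e$ is inner, then contracting the outer neighbors shows that $a(v,e)>k(e)$, and (M3) lets us apply (\ref{eq:default}). Hence $u_i$ has the default index. The fan is thus specified by a bounded number of integers of polynomial size, which gives (b).
\end{proof}

\section{The Outer Face}\label{sec:outer}

Let $G$ be a $3$-connected trivalent metric graph on the oriented sphere, with two distinct faces $O$ and $O'$. The other faces are \emph{ordinary}, and an edge between two ordinary faces is \emph{ordinary} too. Each ordinary face has at most one edge on $O$ and at most one on $O'$. Let $R$ be a partial model with outer face $O$ and free face $O'$. Let $R'$ be one with outer face $O'$ and free face $O$. We write $a$ and $a'$ for their indices. A face is \emph{bent} in a model if it has a bent edge there, and \emph{straight} otherwise.

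\begin{theorem}\label{thm:ladder}
Suppose that some ordinary face is bent in $R$. Then the ordinary faces form a cycle of quadrilaterals, or a possibly empty row of quadrilaterals with a triangle at each end. Each has edges of equal length on $O$ and $O'$, and in each quadrilateral the edge on $O$ is flat in $R$. In particular, an isometry of $G$ exchanges $O$ and $O'$ and fixes their common edge, if any, pointwise.
\end{theorem}

We need three lemmas. The first is a discrete Sturm comparison. Each of them also holds with $R$ and $R'$ exchanged.

\begin{lemma}\label{lem:sturm}
Let $f,e_1,\dots,e_s$ be consecutive edges of an ordinary face $v$, in either direction. Assume that each has one spoke in $R$, and that $f$ has one spoke in $R'$. Let $x$ be the linear form that is $0$ on the spoke of $f$ in $R$ and $1$ on the next spoke. Define $x'$ likewise for $R'$, and let $x_j$ be the value of $x$ on the spoke of $e_j$. Suppose that
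\begin{itemize}
\item $x_j>0$ for $j<s$, and $x_s\ge0$;
\item $a(v,e_j)\ge a'(v,e_j)$ whenever $j<s$ and $e_j$ has one spoke in $R'$.
\end{itemize}
Then $x'(c)\le x_j$ for every spoke $c$ of $e_j$ in $R'$ and every $j\le s$.
\end{lemma}

\begin{proof}
We may assume $x'(c)>0$, so that $x'$ is positive on all spokes after $f$ up to $c$. Bent edges are wide, so $e_1,\dots,e_{j-1}$ have one spoke each in $R'$. Let $x_i'$ be the value of $x'$ on the first spoke of $e_i$. By (\ref{eq:recurrence}) we have $x_{i+1}/x_i=a(v,e_i)-x_{i-1}/x_i$ with $x_0=0$, and similarly in $R'$. Induction gives $0<x'_{i+1}/x'_i\le x_{i+1}/x_i$ for $i<j$. Thus $x_j'\le x_j$, and $x'(c)\le x_j'$ by Lemma~\ref{lem:outer}(a).
\end{proof}

\begin{lemma}\label{lem:induction}
Let $e$ be an ordinary edge on the face $v$.
\begin{itemize}
\item[(a)] If $v$ is straight in both models and $\min\{a(v,e),a'(v,e)\}\le0$, then its two fans have the same indices.
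\item[(b)] If $e$ has no endpoint on $O$ and $a'(v,e)\le0$, then $a(v,e)\le a'(v,e)$.
\item[(b$'$)] If $e$ has no endpoint on $O'$ and $a(v,e)\le0$, then $a'(v,e)\le a(v,e)$.
\end{itemize}
\end{lemma}

We first note a consequence. Let $e$ be any edge of an ordinary face $v$ that has no endpoint on $O$ and has one spoke in $R'$. Then
\begin{equation}\label{eq:monotone}
a(v,e)\ge1\quad\Longrightarrow\quad a(v,e)\ge a'(v,e).
\end{equation}
If $e$ lies on $O'$, this is (M2). Otherwise a failure of (\ref{eq:monotone}) would, by (M1), violate (b) at the other face of $e$.

\begin{proof}
We use induction on $\ell(e)$, proving (a) first.

(a) Let $e=e_0,\dots,e_{n-1}$ be the edges of $v$. By Lemma~\ref{lem:pentagon} we may assume $n\ge6$. Lemma~\ref{lem:long}(a) gives $\ell(e)\ge\ell(e_2)+\dots+\ell(e_{n-2})$. So each of these edges is shorter than $e$ and has index $\ge1$ at $v$ in both models. Form a set $X$ of at most two elements: if $e_j$ lies on $O$ or on $O'$, include the element of $\{2,\dots,n-2\}$ closest to $j$. By Lemma~\ref{lem:pentagon}, it suffices to show that $f=e_i$ has the same index in both models for $i\in\{2,\dots,n-2\}\setminus X$.

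The edge $f$ is ordinary; let $w$ be its other face. Any neighbor of $f$ on $v$ that lies on $O$ or $O'$ is among $e_2,\dots,e_{n-2}$. It therefore has index $1$ in the model where it is outer. By (M3), $f$ is not parallel at $w$ in either model.

Suppose the indices differ, say $a(w,f)<a'(w,f)$. Since $a'(w,f)\le1$, statement (b$'$) for $f$ shows that $f$ has an endpoint on $O'$. Apply Lemma~\ref{lem:long}(c) in $R'$ to $f$ and the adjacent edge of $v$ on $O'$. Their total length is less than $\ell(e)$, so $a'(v,f)\ge2$. Hence $a(w,f)<a'(w,f)\le0$. By Lemma~\ref{lem:long}(a), the edge $f$ is at least as long as every other edge of $w$, and strictly longer if $a(w,f)\le-2$. By (a) for $f$, the face $w$ is bent in one of the models, and equality must hold in Lemma~\ref{lem:tight} for that model. In particular $a(w,f)=-1$.

If $w$ is bent in $R'$, then that lemma gives $a'(w,f)=-1$. Otherwise $w$ is bent in $R$, the lemma shows that $w$ is a triangle, and again $a'(w,f)=-1$. Both conclusions contradict $a(w,f)<a'(w,f)$.

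(b) Suppose that $v$ has a bent edge $o$ in $R$. It is not adjacent to $e$, so Lemma~\ref{lem:long}(a) in $R'$ gives $\ell(e)\ge\ell(o)$, strictly if $a'(v,e)<0$. By Lemma~\ref{lem:tight}, $a(v,e)=a'(v,e)=0$. In view of (a), we may now assume that $v$ is straight in $R$ and has a bent edge $o'$ in $R'$. If $o'$ is not adjacent to $e$, the same two lemmas show that $v$ is a quadrilateral with $\ell(e)=\ell(o')$ and $a'(v,e)=0$. Then $a(v,e)=0$ by Lemma~\ref{lem:long}(b).

In the remaining case the edges of $v$ are $o',e,f,e_1,\dots,e_s$ in this order, with $s\ge0$. In both fans, choose coordinates in which $e$ and $f$ have the spokes $(1,0)$ and $(0,1)$. Abbreviate $a=a(v,e)$ and $a'=a'(v,e)$. The spoke of $o'$ next to $e$ is $(a,-1)$ in $R$ and $(a',-1)$ in $R'$.

Every spoke of $o'$ in $R'$ has first coordinate at most $a'$. For $a'\in\{0,-1\}$, this is because the other spokes of $o'$ lie in the open left half-plane. For $a'\le-2$ we have $\ell(e)>\ell(o')$, so $e$ is parallel at $v$ by Lemma~\ref{lem:tight}, and the spokes are $(a',-1),(a'-1,-1),\dots$.

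In $R'$ the spokes of $e_1,\dots,e_s$ lie in the open left half-plane. For $j<s$, the edge $e_j$ therefore has $a'(v,e_j)\ge1$. It is also shorter than $e$ and has no endpoint on $O'$. By induction, (\ref{eq:monotone}) holds for it with the models exchanged. So Lemma~\ref{lem:sturm} applies with the models exchanged. It says that the first coordinate of the spoke of each $e_j$ is at least as large in $R$ as in $R'$. Comparing first coordinates in the two balancing equations gives $a\,\ell(o')\le a'\ell(o')$. This proves (b), and (b$'$) is symmetric.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $v$ be an ordinary face with an edge $o$ on $O$ that is wide in $R$. Let $f$ be an ordinary edge of $v$ adjacent to $o$. Then the spokes of $o$ in $R$ lie on a line parallel to the spoke of $f$. Moreover, at least one of the following holds:
\begin{itemize}
\item[(i)] $a(v,f)\ge a'(v,f)$, with strict inequality if $o$ is bent;
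\item[(ii)] $f$ is parallel at $v$ in $R'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the edges of $v$ be $o,f,e_1,\dots,e_s$. In both fans, take the spoke of $f$ and the next one to be $(1,0)$ and $(0,1)$. The forms $x,x'$ of Lemma~\ref{lem:sturm} are then the second coordinate. In $R'$ the spoke of $o$ is $(a'(v,f),-1)$. In $R$, if all spokes of $o$ have second coordinate $-1$, then their first coordinates are $a(v,f),a(v,f)-1,\dots$. In that case let $t$ be the weighted mean of these numbers. For (i) it suffices to show that $t\ge a'(v,f)$.

Since $o$ is wide, the first condition of Lemma~\ref{lem:sturm} holds. Suppose the second fails. By (\ref{eq:monotone}), some $e_j$ with $j<s$ has one spoke in $R'$ and $a(v,e_j)\le0$. As $o$ is wide, this forces $j=1$ and $s=2$, and $e_2$ has the spoke $(-1,0)$ in $R$. By Lemma~\ref{lem:outer}(a), all spokes of $o$ in $R$ have second coordinate $-1$, and all spokes of $e_2$ in $R'$ have first coordinate $\ge-1$. Balancing the first coordinates gives
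\[
\ell(f)+t\,\ell(o)\,=\,\ell(e_2)\,\ge\,\ell(f)+a'(v,f)\,\ell(o),
\]
so (i) holds.

Otherwise Lemma~\ref{lem:sturm} applies. Let $c$ run over the spokes of $e_1,\dots,e_s$ in $R'$, with weights $\ell_c$. By (\ref{eq:wide}) in $R$ and balancing in $R'$,
\[
\ell(o)\ \ge\ \sum_j\ell(e_j)\,x_j\ \ge\ \sum_c\ell_c\,x'(c)\ =\ \ell(o).
\]
Thus all spokes of $o$ in $R$ have second coordinate $-1$, and $x'(c)=x_j$ for every spoke $c$ of $e_j$. If $v$ is straight in $R'$, then (\ref{eq:recurrence}) gives $a(v,e_j)=a'(v,e_j)$ for $j<s$. So the two fans agree outside $o$, and balancing gives $t=a'(v,f)$. If some $e_j$ is bent in $R'$, then $x_j=1$, because consecutive spokes form a lattice basis. By Lemma~\ref{lem:outer}(b), $x'\le0$ on all other spokes. Hence $j=1$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Call an ordinary edge a \emph{rung} if one endpoint is a vertex of $O$ marked in $R$ and the other is a vertex of $O'$ marked in $R'$. We first show that there is a rung. Let $o$ be a bent edge of $v$ in $R$, and choose an ordinary edge $f$ of $v$ adjacent to $o$. Let $w$ be its other face. By Lemma~\ref{lem:compare}, $f$ is parallel at $v$ in $R$. So its endpoint on $O$ is marked, and the edge of $w$ on $O$ is wide. Thus the lemma applies at $w$ too. If (i) held at both faces, we would have
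\[
2\,=\,a(v,f)+a(w,f)\,>\,a'(v,f)+a'(w,f)\,=\,2 .
\]
So (ii) holds at one of them, and $f$ is a rung.

Now take either face of any rung $f$, with edges $o,f,e_1,\dots,e_s$. Here $o$ lies on $O$ and is wide in $R$, while $e_1$ lies on $O'$ and is wide in $R'$. Inequality (\ref{eq:wide}) gives $\ell(o)\ge\sum\ell(e_j)x_j\ge\ell(e_1)$, and symmetrically $\ell(e_1)\ge\ell(o)$. Equality forces $s\le2$. If $s=2$, it also forces $o$ and $e_1$ to be flat in their models, and then $e_2$ is another rung by (M3). Continuing in both directions, we either close up or reach two triangles. In the latter case the tips of the triangles are the endpoints of the unique common edge of $O$ and $O'$. In both cases we have found all of $G$.
\end{proof}

\begin{example}\label{ex:k4}
Such a symmetry occurs for plane quartics. Take the graph $K_4$ with lengths $z<y<x<u$, $v=x$, $w=y$, in the notation of \cite[Theorem 5.1]{BJMS}. It is realizable by that theorem, and it consists of two isosceles triangles on the edge $z$ whose tips are joined by $u$.
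\end{example}

To pass to arbitrary skeleta we use the standard decomposition along $2$-edge cuts; see \cite{DT}. Split a bridgeless trivalent graph along such a cut, join the two loose ends on each side by a \emph{virtual edge}, and repeat. The resulting \emph{pieces} do not depend on the choices. Each is a theta graph or is $3$-connected. So a planar piece has a unique embedding in the sphere up to reflection, and two of its edges lie on at most one common face.

In a component of a skeleton, two bounded faces share at most one edge, since they are convex. Hence all edges in $2$-edge cuts are outer. The outer cycle thus induces, in each piece $K$, a face $O_K$ that contains all its virtual edges. The faces $O_K$ determine the outer cycle. They also determine the embedding of the component up to reflection, since a direction on the outer cycle orients each piece.

\begin{lemma}\label{lem:bent}
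Let $K$ be a $3$-connected piece with at most one virtual edge. Let $O'\ne O_K$ be a face of $K$ that contains the virtual edge, if there is one. Then the model of the component restricts to a partial model of $K$ with free face $O'$, in which some ordinary face is bent.
\end{lemma}

\begin{proof}
The ordinary faces of $K$ are faces of the component, so the restriction is a partial model. Suppose that all of them are straight. Then their outer spokes all end in the same point $b\in\partial P$. If there is a virtual edge, then the two edges of the cut that leave $K$ lie on a common bounded face $v$, and both would have the spoke $vb$. This is absurd. If there is none, then a common edge of $O_K$ and $O'$ has equal first and last spokes, so it is straight too. Then all outer edges are straight and the curve has no rays, which is again absurd.
\end{proof}

\begin{corollary}\label{cor:embedding}
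If two smooth tropical plane curves have isometric skeleta, then some isometry between the skeleta maps bounded faces to bounded faces.
\end{corollary}

\begin{proof}
Identify the skeleta, and suppose that the curves induce different faces $O_K\ne O_K'$ in a piece $K$ of some component. All virtual edges of $K$, and all points of $K$ where bridges are attached, lie on the common edge of these faces. There is an isometry of $K$ that exchanges the two faces and fixes this edge pointwise. If $K$ is $3$-connected, this follows from Lemma~\ref{lem:bent} and Theorem~\ref{thm:ladder}, after reflecting one curve if necessary. If $K$ is a theta graph, then Lemma~\ref{lem:tight} shows that each of its other two edges is at least as long as the other. The isometry extends by the identity to the whole skeleton. Applying it for each such $K$ makes the outer cycles of all components agree.
\end{proof}

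\section{The Interior Hull}\label{sec:hull}

We now prove Theorem~\ref{thm:rigid}. By Corollary~\ref{cor:embedding}, the interior lattice points of $P$ and $P'$ are matched by a bijection $v\mapsto v'$ that preserves the shared edges of bounded faces and their lengths. We must show that this bijection extends to an affine automorphism of $\Z^2$.

We first remove the bridges, using a metric form of the bridge reduction in \cite{CDJMS}. In each parallelogram of Lemma~\ref{lem:bridge}, replace $bb'$ by the other diagonal. Give the new diagonal the weight $\varepsilon$, and subtract $\varepsilon$ from the weights of the four sides. This preserves balancing. With the same small $\varepsilon>0$ in both triangulations, we obtain smooth curves with polygons $P$ and $P'$ whose skeleta are bridgeless. These two skeleta need not be isomorphic, but they have the same face data. Let $R$ and $R'$ be their models. For $N$ large, Proposition~\ref{prop:rule} gives the same default indices for both.

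Call a bounded face \emph{thin} if it is a bigon, or a quadrilateral with two outer edges of equal length. Otherwise call it \emph{thick}. By Lemmas~\ref{lem:long}(b) and \ref{lem:outer}(c), a face is thin exactly when its inner spokes span a line, in either model.

\begin{lemma}\label{lem:face}
For each thick face $v$, a matrix $A_v\in{\rm GL}_2(\Z)$ maps the spokes in $R$ to the corresponding spokes in $R'$, except possibly those of one outer edge $o_v$. If there is an exception, then $o_v$ is wide in both models and bent in at least one, and all other outer edges of $v$ are straight of index $1$.
\end{lemma}

\begin{proof}
Suppose first that no outer edge of $v$ is wide in either model. Then all are straight of index $1$, and we contract them. Let $\bar a_i$ and $\bar a_i'$ be the indices of the resulting fans, which have the same weights. By (M3) and (\ref{eq:default}),
\begin{equation}\label{eq:max}
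\max\{\bar a_i,1\}=\max\{\bar a_i',1\}.
\end{equation}
If all these indices are positive, we are done. Otherwise, say $\bar a_0\le0$. If at most five spokes remain, Lemma~\ref{lem:pentagon} applies at once. If more remain, then by Lemma~\ref{lem:long}(a) the spokes other than $u_0$ and its neighbors have positive index in both fans. So Lemma~\ref{lem:pentagon} applies by (\ref{eq:max}).

Now suppose that an outer edge $o$ is wide, say in $R$. If a second outer edge were wide in either model, then Lemma~\ref{lem:outer}(c) for both edges would show that $v$ is thin. So the other outer edges are straight of index $1$ in both models, and we contract them. This does not affect the spokes of $o$ or their indices, so Lemma~\ref{lem:outer} remains valid. Let $u_1,\dots,u_t$ be the remaining spokes outside $o$. Equation (\ref{eq:max}) holds for $1<i<t$. If such a spoke has index $\le0$ in either fan, then its weight is at least $\ell(o)$. By Lemma~\ref{lem:outer}(c) we then have $t=3$, the weight equals $\ell(o)$, and $\bar a_2=0$. Also $\bar a_2'=0$, by Lemma~\ref{lem:long}(b) if $o$ is straight in $R'$ and by Lemma~\ref{lem:outer}(c) if it is bent.

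Thus $\bar a_i=\bar a_i'$ for $1<i<t$ in all cases, which yields $A_v$. It follows that $o$ is wide in $R'$ too. If $o$ is straight in both models, balancing shows that $A_v$ matches its spoke as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The graph of $\Delta$ on the interior lattice points is connected, as there are no bridges. If all faces are thin, these points are consecutive on a line in both polygons, and we are done. Otherwise, for each thick face $v$ let $\varphi_v$ be the affine map with linear part $A_v$ that sends $v$ to $v'$. It maps the interior neighbors of $v$ correctly, and hence also every row of thin faces that starts at $v$. It remains to show that all $\varphi_v$ coincide.

If $v$ and $w$ share an edge $f$ with $k(f)\le1$, then they are vertices of a triangle of interior points. Both are thick, and $\varphi_v=\varphi_w$ because the maps agree on that triangle. So consider thick faces $v,w$ that are joined either by an edge $f$ with $k(f)=2$, or through a row of thin faces whose first edge is $f$. The corresponding lattice points are consecutive on a line $\Lambda$. The two triangles at $f$ have their third vertices $b_+,b_-$ on $\partial P$, at lattice distance one from $\Lambda$.

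\smallskip
\emph{Step 1: the interior neighbors of $v$ off $\Lambda$ lie on one side of $\Lambda$, and those of $w$ lie on the other.} Both faces have such neighbors, being thick. Suppose that a neighbor $z_1$ of $v$ and a neighbor $z_2$ of $w$ both lie on the side of $b_+$. The path $b_+vb_-$ separates $z_1$ from $z_2$ in $P$. So the segments $vz_1$ and $vz_2$ meet the parallel to $\Lambda$ through $b_+$ on opposite sides of $b_+$. The meeting points are interior to $P$, which contradicts $b_+\in\partial P$. The same argument applies to $b_-$, and to $P'$.

In particular, $\Lambda$ does not support $\Pint$. By Proposition~\ref{prop:model}, no face on $\Lambda$ has a flat bent edge between two spokes along $\Lambda$, and the same holds in $R'$.

\smallskip
\emph{Step 2: $a(v,f)=a'(v,f)$.} Suppose there are thin faces between $v$ and $w$. By Step 1 they are straight in both models. So their indices agree by Lemma~\ref{lem:pentagon}, and (M1) gives the claim.

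Suppose instead that $f$ joins $v$ to $w$ and the claim fails. After exchanging the faces or the models, we may assume that $a=a(v,f)$ satisfies $a\le0$ and $a<a'(v,f)$. Then the exceptional edge $o_v$ exists and is adjacent to $f$. The other neighbor of $f$ is a straight outer edge of index $1$. Using $A_v$, choose coordinates in both fans in which the spokes starting from $f$ are $(1,0),(0,1),(-1,1)$. The last spoke of $o_v$ in $R$ is $(a,-1)$. Let $u=(-\alpha,\gamma)$ be the spoke before $o_v$. As $o_v$ is wide, $\alpha\ge\gamma\ge0$ and $\alpha\ge1$. Lemma~\ref{lem:outer}(a) gives
\[
\det\bigl(u,(a,-1)\bigr)\,=\,\alpha-\gamma a\,\le\,1 .
\]
If $\gamma=0$, then $o_v$ is flat, which Step 1 excludes since $o_v$ is bent in one model. So $u=(-1,1)$ and $a=0$. Now $\det(u,\cdot)$ equals $1$ on the first and last spokes of $o_v$ in $R$, and hence on all of them. Thus equality holds in the mirror image of (\ref{eq:wide}). Both sides of that inequality are the same in $R'$, so $\det(u,\cdot)$ equals $1$ on the spoke $(a'(v,f),-1)$ too. This gives $a'(v,f)=0$, a contradiction.

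\smallskip
\emph{Step 3: $\varphi_v=\varphi_w$.} The spokes $vb_+$ and $vb_-$ belong to different outer edges, so $A_v$ matches at least one of them. By Step 2 it matches both. The intermediate thin faces are straight, so $b_+$ and $b_-$ are also the third vertices at the last edge of the row, and the same reasoning applies at $w$. Hence $\varphi_v$ and $\varphi_w$ agree on $\Lambda$ and map $\{b_+,b_-\}$ to the same pair of points. By Step 1 in both polygons, they also match the two sides of $\Lambda$ in the same way. Therefore they are equal.
\end{proof}

\begin{corollary}\label{cor:three}
Let $C$ and $C'$ be smooth tropical plane curves with $3$-connected skeleta of genus $g\ge5$. Every isometry between the skeleta agrees, on all vertices and inner edges, with an affine map of $\R^2$ whose linear part lies in ${\rm GL}_2(\Z)$.
\end{corollary}

\begin{proof}
Suppose that the isometry does not preserve the outer face. By Lemma~\ref{lem:bent} and Theorem~\ref{thm:ladder}, all interior lattice points but one lie on a line, and $\Pint$ is equivalent to $\conv\{(0,0),(g-2,0),(0,1)\}$. Moving each edge of a two-dimensional interior hull outward by lattice distance one yields a lattice polygon \cite[\S4]{HS}. Here it yields the vertex $(-1,g/(g-2))$, so $g\le4$.

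Thus the outer face is preserved, and the proof above gives a lattice map with linear part $A$. The vector of an inner edge of $C$ is its length times the dual edge rotated by a right angle. So the inverse transpose of $A$ matches the vectors of all inner edges. These edges form a connected spanning subgraph, because a face of a $3$-connected planar graph is bounded by an induced non-separating cycle \cite{Tu}.
\end{proof}

Example~\ref{ex:k4} shows that some bound on the genus is needed here.

\section{Recognition}\label{sec:algorithm}

We now prove Theorem~\ref{thm:algorithm}. Let $G$ be a connected trivalent metric graph of genus $g\ge2$, and put $N=8g+10$. By Scott \cite{Sc}, a lattice polygon with $g\ge1$ interior points has at most $2g+7$ boundary points, so its area is at most $2g+5/2$. By Lagarias and Ziegler \cite[Theorem 2]{LZ}, a lattice polygon of area $V$ is equivalent to one in a square of side $4V$. So we may look for $P$ inside $B=[0,N]^2$, and all models that arise have size $\le N$. The algorithm has three steps:
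\begin{enumerate}
\item decompose $G$ into components, and these into pieces;
\item list a small number of plane embeddings for each component;
\item assemble triangles in $B$ by dynamic programming.
\end{enumerate}
In Step 1 we reject $G$ if it is not planar or if three bridges meet at a vertex (Lemma~\ref{lem:bridge}). Step 2 is the following lemma.

\begin{lemma}\label{lem:embeddings}
In polynomial time one can list $O(g)$ plane embeddings for each component, such that if $G$ is realizable, then it has a realization that uses listed embeddings only.
\end{lemma}

\begin{proof}
If the component is a circle or a single piece, list all its embeddings. Otherwise we select a face $O_K$ in each piece, and list the resulting embedding and its mirror image. The face $O_K$ must contain all virtual edges and all edges of $K$ where a bridge is attached. This leaves at most one choice unless $K$ has just one virtual edge and carries no bridge. In that case there are two choices, $O$ and $O'$.

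If $K$ is a theta graph, Lemma~\ref{lem:tight} tells us to put the longer of its two real edges on the outer face. If $K$ is $3$-connected, we test each choice for a partial model of size $\le N$ with a bent face, the other choice being the free face. By Lemma~\ref{lem:bent}, a choice that occurs in a realization passes the test. If both pass, then by Theorem~\ref{thm:ladder} they are exchanged by an isometry of $G$ that is the identity outside $K$, so either may be used. The same is true of a theta graph with two real edges of equal length. If some piece has no admissible choice, we reject $G$.

To perform the test, compute the lists in Corollary~\ref{cor:lists}(b). Keep those fans that satisfy (M2), have the indices from Corollary~\ref{cor:lists}(a), and admit positive balancing weights with the required sums. The last condition is a linear program. What remains are (M1) for edges with an endpoint on the outer face, (M3), and the presence of a bent edge. These conditions involve only consecutive faces and marks along the outer cycle, so dynamic programming along that cycle decides them.
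\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
It remains to carry out Step 3. Fix a component with a listed embedding in which all bridges are attached along the outer cycle. From now on, the ends of the bridges count as vertices. A \emph{block} is a connected component of the subgraph induced on the vertices off the outer cycle. We introduce three kinds of variables.

\smallskip
\emph{Tiles.} To each vertex on the outer cycle we assign a unimodular triangle in $B$. Its corners correspond, counterclockwise, to the three angles of the plane graph at that vertex. Each corner that belongs to the outer face gets a \emph{label}. This is a closed half-plane that contains the triangle, and whose boundary passes through that corner and another lattice point of $B$.

\smallskip
\emph{Stars.} To each bounded face that meets the outer cycle we assign a fan from its list in Corollary~\ref{cor:lists}(b), satisfying (M2) and placed as a union of triangles in $B$. For a circle we instead allow all fans of size $\le N$ with at most nine spokes and indices $\le2$, which suffices by Scott's bound. We also choose the triangles that sit at the ends of bridges. The two spokes of such a triangle have index $\le1$, as in the proof of Proposition~\ref{prop:model}, so Corollary~\ref{cor:lists} leaves a bounded number of choices. We require positive balancing weights that add up to the given length on each edge.

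\smallskip
\emph{Blocks.} To each block we assign unimodular triangles in $B$, one for each of its vertices. By Corollary~\ref{cor:lists}(a), one triangle determines the others. We require that each face of the block that does not meet the outer cycle gets a fan that is balanced with the given lengths.

\smallskip
Each variable has polynomially many values, and these can be listed in polynomial time. The constraints are as follows.
\begin{itemize}
\item[(C1)] Tiles, stars and blocks assign the same triangle to a common vertex.
\item[(C2)] If an edge of the outer cycle has one spoke, then the two labels at the tip of that spoke agree. If it has several, then the label at the tip of its first or last spoke contains both triangles of the star at that spoke.
\item[(C3)] The tiles at the two ends of a bridge share their labeled side, with its labels, and lie on opposite sides of it.
\end{itemize}
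A realization as in Lemma~\ref{lem:embeddings} gives a solution, with labels taken from the edges of $P$.

Conversely, take a solution for all components, and glue the fans of all bounded faces along their common triangles and across the bridges. The labeled corners that are glued into one vertex all carry the same label, and that label contains all triangles at the vertex. So the total angle there is at most $\pi$. In particular, the triangles do not close up around it, and the glued surface is a disc whose interior vertices are the bounded faces. The other boundary vertices are tips of middle spokes of bent edges, and there the angle is at most $\pi$ by (M2). At interior vertices the angle is $2\pi$. By the Gauss--Bonnet formula, the boundary maps to a closed curve that turns only left, through a total of $2\pi$. This curve bounds a convex lattice polygon $P$. All triangles are positively oriented, so they cover $P$ exactly once and form a unimodular triangulation. Give the edge dual to each bridge the length of that bridge as its weight. All weights are then positive and balanced, so they define a smooth tropical plane curve with skeleton $G$.

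It remains to solve the constraints. For one component, form a graph on the variables by joining each star to the tiles and blocks that it meets, and joining consecutive tiles. Each constraint (C1) or (C2) involves a clique of this graph. Add one more node, adjacent to all tiles. The graph is planar, and every node is within distance three of the new one. Planar graphs of bounded diameter have bounded treewidth \cite{Ep}, and constraint problems of bounded treewidth can be solved in time polynomial in the number of variables and values \cite{Fr}.

Finally, the components form a tree. Root it and work from the leaves. For each component, record which tiles at the end of the bridge toward the root extend to a solution on that component and all components below it, for some listed embeddings. By (C3), these records restrict single tiles in the parent component. This decides realizability at the root, and retracing the choices produces a curve.
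\end{proof}

We end with three problems that our results leave open.

\begin{question}
Let $g\ge2$.
\begin{itemize}
\item[(1)] Can membership in the closed space $\mathbb{M}_g^{\rm planar}$ be decided in polynomial time? Our induction uses that all edges of the curve have positive length, and the closures of the sets $\mathbb{M}^\circ(Q)$ do meet.
\item[(2)] For which $Q$ does every non-degenerate algebraic curve with Berkovich skeleton in $\mathbb{M}^\circ(Q)$ have interior hull $Q$, whether or not its tropicalization is smooth?
\item[(3)] The exponent in our running time is large. Is there an algorithm that runs in nearly linear time?
\end{itemize}
\end{question}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BLMPR} M.~Baker, Y.~Len, R.~Morrison, N.~Pflueger and Q.~Ren: Bitangents of tropical plane quartic curves, \emph{Math. Z.} 282 (2016).

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff: Nonarchimedean geometry, tropicalization, and metrics on curves, \emph{Algebr. Geom.} 3 (2016).

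\bibitem{BJMS} S.~Brodsky, M.~Joswig, R.~Morrison and B.~Sturmfels: Moduli of tropical plane curves, \emph{Res. Math. Sci.} 2 (2015), arXiv:1409.4395.

\bibitem{CDMY} D.~Cartwright, A.~Dudzik, M.~Manjunath and Y.~Yao: Embeddings and immersions of tropical curves, \emph{Collect. Math.} 67 (2016).

\bibitem{CC} W.~Castryck and F.~Cools: A combinatorial interpretation for Schreyer's tetragonal invariants, arXiv:1410.1692.

\bibitem{CDJMS} D.~Coles, N.~Dutta, S.~Jiang, R.~Morrison and A.~Scharf: Tropically planar graphs, arXiv:1908.04320.

\bibitem{CDJMS2} D.~Coles, N.~Dutta, S.~Jiang, R.~Morrison and A.~Scharf: The moduli space of tropical curves with fixed Newton polygon, arXiv:2002.10874.

\bibitem{DT} G.~Di Battista and R.~Tamassia: On-line planarity testing, \emph{SIAM J. Comput.} 25 (1996).

\bibitem{Ep} D.~Eppstein: Diameter and treewidth in minor-closed graph families, \emph{Algorithmica} 27 (2000).

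\bibitem{Fr} E.~Freuder: Complexity of $k$-tree structured constraint satisfaction problems, \emph{Proc. AAAI} (1990).

\bibitem{HS} C.~Haase and J.~Schicho: Lattice polygons and the number $2i+7$, \emph{Amer. Math. Monthly} 116 (2009).

\bibitem{JT} M.~Joswig and A.~K.~Tewari: Forbidden patterns in tropical plane curves, arXiv:2002.02270.

\bibitem{LZ} J.~Lagarias and G.~Ziegler: Bounds for lattice polytopes containing a fixed number of interior points in a sublattice, \emph{Canad. J. Math.} 43 (1991).

\bibitem{MS} D.~Maclagan and B.~Sturmfels: \emph{Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.

\bibitem{Mo} R.~Morrison: Tropical hyperelliptic curves in the plane, arXiv:1708.00571.

\bibitem{Sc} P.~R.~Scott: On convex lattice polygons, \emph{Bull. Austral. Math. Soc.} 15 (1976).

\bibitem{Te} A.~K.~Tewari: Characterization of tropical planar curves up to genus six, arXiv:2203.02315.

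\bibitem{Tu} W.~T.~Tutte: How to draw a graph, \emph{Proc. London Math. Soc.} 13 (1963).

\end{thebibliography}
\end{small}

\end{document}
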